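# Elliptic double shuffle and Grothendieck–Teichmüller: a converse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneps proved that Ecalle's map $\gamma_s:\mathfrak{ds}\to\mathfrak{ds}_{ell}$ agrees on $\mathfrak{grt}$ with Enriquez' section $\gamma:\mathfrak{grt}\to\mathfrak{grt}_{ell}$. We prove that this property characterizes $\mathfrak{grt}$. An element $f\in\mathfrak{ds}$ comes from $\mathfrak{grt}$ if and only if $\gamma_s(f)$ lies in $\mathfrak{grt}_{ell}$, and also if and only if $\gamma_s(f)$ normalizes the Lie algebra generated by the derivations $\epsilon_{2k}$. The proof rests on two structure theorems. First, up to a central line, the image of $\gamma$ is the whole stabilizer in $\mathfrak{grt}_{ell}$ of the Lie algebra of the thrice-punctured sphere. Second, a derivation lies in $\mathfrak{grt}_{ell}$ as soon as sufficiently many of its brackets with the $\epsilon_{2k}$ do. It follows that the conjectural equality $\mathfrak{ds}_{ell}=\mathfrak{grt}_{ell}$, even if known only for large weights in each depth, implies $\mathfrak{ds}\simeq\mathfrak{grt}$.

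## 1. Introduction

### 1.1. Overview

Let ${\rm Lie}[a,b]$ be the completed free Lie algebra over $\mathbb Q$, and set $t=[a,b]$. Let ${\rm Der}^0$ be the Lie algebra of derivations $D$ with $D(t)=0$ such that $D(a)$ and $D(b)$ have no linear term in $a$. Such a derivation is determined by $D(a)$. For $k\ge0$ there is an element $\epsilon_{2k}\in{\rm Der}^0$ with $\epsilon_{2k}(a)=ad(a)^{2k}(b)$. We write $\mathfrak b_3$ for the closed Lie algebra that these elements generate. The derivation $\epsilon_2=-ad(t)$ is central.

In [S], Schneps introduced the elliptic double shuffle Lie algebra $\mathfrak{ds}_{ell}\subset{\rm Der}^0$ and a morphism $\gamma_s:\mathfrak{ds}\to\mathfrak{ds}_{ell}$ built from Ecalle's mould $pal$. Her main theorem says that the following diagram commutes, the top arrow being Furusho's injection [F]:

$$\begin{array}{ccccc}
\mathfrak{grt}&&\hookrightarrow&&\mathfrak{ds}\\
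{\scriptstyle\gamma}\downarrow\ \ &&&&\ \ \downarrow{\scriptstyle\gamma_s}\\
\mathfrak{grt}_{ell}&\hookrightarrow&{\rm Der}^0&\hookleftarrow&\mathfrak{ds}_{ell}.
\end{array}\tag{1.1.1}$$

In this article we prove that the diagram is Cartesian:

$$\gamma_s(\mathfrak{ds})\cap\mathfrak{grt}_{ell}=\gamma(\mathfrak{grt}).\tag{1.1.2}$$

We also show that the condition $\gamma_s(f)\in\mathfrak{grt}_{ell}$ can be tested with the $\epsilon_{2k}$ alone. This leads to a description of $\mathfrak{grt}$ in which the pentagon equation does not appear. Put

$$\xi=\frac{ad(b)}{1-e^{-ad(b)}}(a),$$

which is the element called $t_{02}$ in [S], and let $\mathfrak p$ be the closed Lie subalgebra generated by $\xi$ and $t$. It is free on these two elements, and it represents the pair of pants inside the punctured torus. We prove that, modulo $\epsilon_2$, *the derivations in ${\rm Der}^0$ that preserve $\mathfrak p$ and normalize $\mathfrak b_3$ form a copy of $\mathfrak{grt}$.*

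Several results around (1.1.1) have appeared since [S]. The Deligne–Drinfeld conjecture has been proved ([OAI]; see also [W], [ES]), so every element of $\mathfrak{grt}$ is motivic. Furusho, Komiyama, Raphael and Schneps [FKRS] added the Kashiwara–Vergne Lie algebras to the diagram. Cao, Li and Zhou [CLZ] proved Enriquez' generation conjecture in depth three. Markarian [M] interpreted the double shuffle relations as a homological form of the pentagon. We know of no earlier converse to Schneps' theorem.

The closest antecedents of our arguments are the following. The relations in Lemma 2.1.1 underlie Enriquez' construction of $\gamma$ ([En], cf. [CEE]). The derivation $N$ of §2.3 is the familiar monodromy logarithm at the cusp ([En], [HM]). The equation in Proposition 3.1.1 should be compared with the linearly balanced moulds of Furusho, Hirose and Komiyama [FHK]. The expansion of motivic elements in the $\epsilon_{2k}$ comes from Hain–Matsumoto [HM] and Brown [Br2]. In higher genus, the normalizer of the Johnson image was studied by Morita, Sakasai and Suzuki [MSS].

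The statement one would most like to have is that $\mathfrak{ds}\simeq\mathfrak{grt}$ and $\mathfrak{ds}_{ell}=\mathfrak{grt}_{ell}$. We prove neither. We do prove that the second implies the first, and that the first also follows from the suggestion in [S] that $\mathfrak b_3$ is an ideal of $\mathfrak{ds}_{ell}$ (Corollary 1.3.5).

### 1.2. The elliptic Grothendieck–Teichmüller Lie algebra

The Lie algebra $\mathfrak t_{1,n}$ has generators $a_i$, $b_i$ and $t_{ij}=t_{ji}$, for $1\le i\ne j\le n$. For distinct $i,j,k$, the relations are

$$\sum_i a_i=\sum_i b_i=0,\quad [a_i,a_j]=[b_i,b_j]=0,\quad [b_i,a_j]=t_{ij},\quad [a_k,t_{ij}]=[b_k,t_{ij}]=0.$$

We complete it for the degree when needed. For $p\in{\rm Lie}[a,b]$ we write $p_i=p(a_i,b_i)$. In particular $t_i=\sum_{j\ne i}t_{ij}$. The map $p\mapsto p_1$ identifies ${\rm Lie}[a,b]$ with $\mathfrak t_{1,2}$.

We use the following standard fact (cf. [Be], [CEE]). The kernel $F_k$ of the map $\mathfrak t_{1,n}\to\mathfrak t_{1,n-1}$ that forgets strand $k$ is generated by $a_k$, $b_k$ and the $t_{ik}$, with the single relation $[a_k,b_k]=\sum_i t_{ik}$. So $F_k$ is free, and

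$$\text{the centralizers of $a_k$ and $b_k$ in $F_k$ are $\mathbb Qa_k$ and $\mathbb Qb_k$.}\tag{1.2.1}$$

As usual, $\mathfrak{grt}$ consists of the Lie series $\psi(x,y)$ without linear terms that satisfy the antisymmetry, hexagon and pentagon equations. We set

$$\psi_1=\psi(t_{12},t_{23}),\qquad \psi_2=\psi(t_{12},t_{13}),\qquad \psi_3=0 .$$

By [Dr, Proposition 5.7], every $\psi\in\mathfrak{grt}$ satisfies

$$[t_{23},\psi_1]+[t_{13},\psi_2]=0.\tag{1.2.2}$$

**Definition.** A derivation $D\in{\rm Der}^0$ belongs to $\mathfrak{grt}_{ell}$ if there is $\psi\in\mathfrak{grt}$ such that

$$\Psi(u_i)=(Du)_i+[u_i,\psi_i]\qquad(u\in\{a,b\},\ i=1,2,3)\tag{1.2.3}$$

defines a derivation of $\mathfrak t_{1,3}$. It belongs to $\mathfrak r_{ell}$ if this holds with $\psi=0$.

This is Enriquez' definition in the form used in [S]. The series $\psi$ is determined by $D$ (see [T], or Proposition 3.1.1). We say that $D$ has *bidegree* $(w,r)$ if it raises the degree in $a$ by $w$ and the degree in $b$ by $r$. We call $w$ the weight and $r$ the depth. The conditions above are homogeneous, so $D$ lies in $\mathfrak{grt}_{ell}$ if and only if all its bihomogeneous components do.

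**Theorem 1.2.1** ([En]; see [S, §1.2]). *The space $\mathfrak{grt}_{ell}$ is a Lie algebra, and $\mathfrak r_{ell}$ is an ideal containing $\mathfrak b_3$. There is a morphism $\gamma:\mathfrak{grt}\to\mathfrak{grt}_{ell}$ such that $\gamma(\psi)(\xi)=[\psi(\xi,t),\xi]$ and $\mathfrak{grt}_{ell}=\mathfrak r_{ell}\oplus\gamma(\mathfrak{grt})$.*

Let $h$ be the derivation $a\mapsto a$, $b\mapsto -b$.

**Theorem 1.2.2** ([HM], [S], [OAI]). *For every $\psi\in\mathfrak{grt}$ we have $[\gamma(\psi),\mathfrak b_3]\subset\mathfrak b_3$ and $[\gamma(\psi),h]\in\mathfrak b_3$.*

Indeed, by [HM] the geometric ideal of the Lie algebra of mixed elliptic motives acts on ${\rm Lie}[a,b]$ through the Lie algebra generated by $\mathfrak{sl}_2$ and the $\epsilon_{2k}$. The part of positive degree of this Lie algebra lies in $\mathfrak b_3$. An element $\psi$ of the motivic Lie algebra, embedded in $\mathfrak{grt}$ by [Br1], acts by $\gamma(\psi)$ ([S]; see also [Br2, §3]). By [OAI], every $\psi$ is motivic.

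### 1.3. Mould theory and the main theorem

We use the mould notation of [S]. A mould is a sequence of rational functions $A(u_1,\ldots,u_r)$. The map $ma$ sends $ad(a)^{k_1}(b)\cdots ad(a)^{k_r}(b)$ to $(-u_1)^{k_1}\cdots(-u_r)^{k_r}$, and $\Delta$ is multiplication by $u_1\cdots u_r(u_1+\cdots+u_r)$. For $f\in\mathfrak{ds}$, the derivation $\gamma_s(f)\in{\rm Der}^0$ is defined by

$$ma\bigl(\gamma_s(f)(a)\bigr)=\Delta\bigl(Ad_{ari}(invpal)\cdot ma(f)\bigr).$$

By [S, Proposition 3.2.1], the map $D\mapsto\Delta^{-1}ma(D(a))$ identifies $\mathfrak b_3$ with the Lie algebra $\mathfrak u$ generated under the $ari$-bracket by the depth one moulds $u_1^{2i}$, $i\ge-1$. About $\mathfrak{ds}_{ell}$ we need only that it is a bigraded Lie subalgebra of ${\rm Der}^0$ containing $\mathfrak b_3$ and $\gamma_s(\mathfrak{ds})$ [S, §1.3].

**Theorem 1.3.1.** *Let $\psi$ be a homogeneous Lie polynomial of degree $w\ge2$. Set $f(x,y)=\psi(x,-y)$ and $\mathcal A=Ad_{ari}(invpal)\cdot ma(f)$. Assume that $\Delta(\mathcal A)=ma(D(a))$ for some $D\in{\rm Der}^0$, as is the case whenever $f\in\mathfrak{ds}$. The following are equivalent:*

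*(i) $\psi\in\mathfrak{grt}$;*

*(ii) $D\in\mathfrak{grt}_{ell}$;*

*(iii) $D$ normalizes $\mathfrak b_3$;*

*(iv) for every $r\ne w$, the depth $r$ part of $\mathcal A$ lies in $\mathfrak u$.*

*When they hold, $D=\gamma(\psi)$.*

The main theorem of [S] is the statement that (i) implies $D=\gamma(\psi)$. What is new here is that each of (ii), (iii) and (iv) implies (i). These three implications do not use Theorem 1.2.2. They come from the next two theorems.

**Theorem 1.3.2.** *The elements of $\mathfrak{grt}_{ell}$ that preserve $\mathfrak p$ are exactly those of $\gamma(\mathfrak{grt})\oplus\mathbb Q\epsilon_2$.*

**Theorem 1.3.3.** *Let $D\in{\rm Der}^0$ have bidegree $(w,r)$. If $[\epsilon_{2k},D]\in\mathfrak{grt}_{ell}$ for $r+5$ distinct integers $k\ge1$, then $D\in\mathfrak{grt}_{ell}$.*

Taking components, we see that any $D\in{\rm Der}^0$ with $[\mathfrak b_3,D]\subset\mathfrak{grt}_{ell}$ lies in $\mathfrak{grt}_{ell}$.

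**Corollary 1.3.4.** *(i) The normalizers of $\mathfrak r_{ell}$ and of $\mathfrak{grt}_{ell}$ in ${\rm Der}^0$ both equal $\mathfrak{grt}_{ell}$.*

*(ii) The elements of ${\rm Der}^0$ that normalize $\mathfrak b_3$ and preserve $\mathfrak p$ are exactly those of $\gamma(\mathfrak{grt})\oplus\mathbb Q\epsilon_2$.*

Proof. Since $\mathfrak b_3\subset\mathfrak r_{ell}\subset\mathfrak{grt}_{ell}$, Theorem 1.3.3 shows that all three normalizers lie in $\mathfrak{grt}_{ell}$. Now (i) follows from Theorem 1.2.1, and (ii) from Theorems 1.3.2 and 1.2.2. ♦

**Corollary 1.3.5.** *The equality (1.1.2) holds. Moreover, suppose that one of the following is true.*

*(a) Some Lie ideal of $\mathfrak{ds}_{ell}$ contains $\mathfrak b_3$ and is contained in $\mathfrak{grt}_{ell}$.*

*(b) For infinitely many depths $r$, the part of $\mathfrak{ds}_{ell}$ of bidegree $(w,r)$ lies in $\mathfrak{grt}_{ell}$ for infinitely many $w$ of each parity.*

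*Then $\mathfrak{ds}_{ell}\subset\mathfrak{grt}_{ell}$, and Furusho's injection $\mathfrak{grt}\to\mathfrak{ds}$ is an isomorphism.*

Proof. The map $\gamma_s$ preserves the weight, so (1.1.2) follows from Theorem 1.3.1 weight by weight. It therefore suffices to prove $\mathfrak{ds}_{ell}\subset\mathfrak{grt}_{ell}$.

Under (a), this is Theorem 1.3.3. Under (b), suppose that $D\in\mathfrak{ds}_{ell}\setminus\mathfrak{grt}_{ell}$ has bidegree $(w_0,r_0)$. Then $[\epsilon_{2k},D]\in\mathfrak{ds}_{ell}\setminus\mathfrak{grt}_{ell}$ for all large $k$, and this bracket has bidegree $(w_0+2k-1,r_0+1)$. By induction, in every depth $r>r_0$ the inclusion fails for all large weights of one parity. This contradicts (b). ♦

## 2. Proof of the main theorem

We prove Theorem 1.3.2 by a computation with genus zero braids inside $\mathfrak t_{1,3}$. We then deduce the main theorem from Theorems 1.3.2 and 1.3.3. The proof of Theorem 1.3.3 occupies section 3.

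### 2.1. Genus zero braids in $\mathfrak t_{1,3}$

In this section $\{i,j,k\}=\{1,2,3\}$. Set

$$Z=t_{12}+t_{13}+t_{23},\qquad Y_i=-\xi_i-t_i,\qquad S=Y_1+Y_2+Y_3 .$$

The element $t_{jk}$ commutes with $\xi_i$ and $t_i$, hence also with $Y_i$ and $Z$.

**Lemma 2.1.1.** *(i) We have $\xi_1+\xi_2+\xi_3=-Z$, and hence $S=-Z$.*

*(ii) We have $[\xi_i,\xi_j+t_{ij}]=0$, and hence $[\xi_i,Y_j]=0$.*

*(iii) The elements $Y_1,Y_2,Y_3$ freely generate a closed Lie subalgebra of $\mathfrak t_{1,3}$.*

Proof. (i) Let $\kappa(z)=(1-e^{-z})^{-1}-z^{-1}$, so that $\kappa(z)+\kappa(-z)=1$. We have

$$\xi_i=a_i-\kappa(ad\,b_i)(t_{ij}+t_{ik}).$$

Since $b_i$ and $b_j$ commute and $[b_i+b_j,t_{ij}]=0$, we have $\kappa(ad\,b_i)(t_{ij})=\kappa(-ad\,b_j)(t_{ij})$. Summing over $i$ gives (i).

(ii) With $z=ad(b_j)$, the same formula gives

$$z(\xi_i)=\bigl(1-z\kappa(-z)\bigr)(t_{ij})=\frac{z}{e^z-1}(t_{ij}).$$

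Together with the definition of $\xi$, this yields

$$e^{ad\,b_j}(\xi_i)=\xi_i+t_{ij},\qquad e^{-ad\,b_i}(\xi_i)=\xi_i+t_i.\tag{2.1.1}$$

By (i), $t_{ij}$ commutes with $\xi_i+\xi_j=-\xi_k-Z$. Put $C=[\xi_i,\xi_j+t_{ij}]$. By (2.1.1),

$$e^{-ad\,b_i}(C)=[\xi_i+t_{ij}+t_{ik},\xi_j]=[\xi_i,\xi_j]+[\xi_i,t_{ij}]=C.$$

So $C$ commutes with $b_i$. It lies in $F_i$ and has no linear term, so it vanishes by (1.2.1).

(iii) Let $\bar{\mathfrak t}_4$ be the genus zero braid Lie algebra on the strands $0,1,2,3$, modulo its center. By what precedes, there is a morphism $\iota:\bar{\mathfrak t}_4\to\mathfrak t_{1,3}$ with $t_{0i}\mapsto\xi_i$ and $t_{ij}\mapsto t_{ij}$. It is compatible with forgetting strand 3.

On the quotients it is the injection $t_{01}\mapsto\xi$, $t_{12}\mapsto t$. On the kernels it sends the free generators $t_{03},t_{13},t_{23}$ to elements with lowest terms $a_3$, $t_{13}$ and $[a_3,b_3]-t_{13}$. These three freely generate a subalgebra of $F_3$. Hence $\iota$ is injective, also after completion.

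Finally, $\bar{\mathfrak t}_4$ is the braid Lie algebra of the five points $0,1,2,3,\infty$ on the sphere, with $t_{i\infty}=-t_{0i}-t_{ij}-t_{ik}$. The kernel of forgetting $\infty$ is free on $t_{1\infty},t_{2\infty},t_{3\infty}$ (cf. [I]), and $\iota(t_{i\infty})=Y_i$. ♦

**Lemma 2.1.2** (cf. [S, Lemma 2.1.2]). *If $D\in{\rm Der}^0$ and $D(\xi)=0$, then $D=0$.*

Proof. The lowest term of $\xi$ is $a$. So the component of $D$ of lowest total degree kills $a$, and is therefore zero. ♦

### 2.2. Proof of Theorem 1.3.2

The elements of $\gamma(\mathfrak{grt})\oplus\mathbb Q\epsilon_2$ preserve $\mathfrak p$. By Theorem 1.2.1, it remains to show that an element $D\in\mathfrak r_{ell}$ preserving $\mathfrak p$ is a multiple of $\epsilon_2$.

Since $D(\xi)$ has no linear term in $a$, we can write

$$D(\xi)=\lambda t+G(\xi,t),$$

where $\lambda\in\mathbb Q$ and $G$ is a Lie series without linear terms. The derivation $\Psi$ of (1.2.3) satisfies $\Psi(p_i)=(Dp)_i$ for all $p\in{\rm Lie}[a,b]$. In particular it kills each $t_i$, and hence $Z$.

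By Lemma 2.1.1 (i),

$$\xi_i=(S-Y_i)+t_{jk},\qquad t_i=-S-t_{jk}.$$

As $t_{jk}$ commutes with $S$ and $Y_i$, it follows that

$$G(\xi_i,t_i)=H(Y_i,S),\qquad\text{where } H(Y,S)=G(S-Y,-S).$$

Applying $\Psi$ to Lemma 2.1.1 (i) gives

$$-2\lambda S+H(Y_1,S)+H(Y_2,S)+H(S-Y_1-Y_2,S)=0.\tag{2.2.1}$$

By Lemma 2.1.1 (iii), this is an identity in the free Lie algebra on $Y_1,Y_2,S$. Its linear part gives $\lambda=0$. Setting $Y_2=0$ gives $H(S-Y,S)=-H(Y,S)$. So (2.2.1) becomes

$$H(Y_1+Y_2,S)=H(Y_1,S)+H(Y_2,S).$$

Thus $H$ is linear in $Y$. In other words $H(Y,S)=g(s)(Y)$, where $s=ad(S)$ and $g$ is a power series. We obtain

$$\Psi(\xi_i)=g(s)(Y_i)=-\Psi(Y_i).$$

Now apply $\Psi$ to $[\xi_1,Y_2]=0$. This gives $[g(s)Y_1,Y_2]=[\xi_1,g(s)Y_2]$. The element $\xi_1+Y_1=-t_1$ commutes with $S$, and its bracket with $Y_2$ is $[Y_1,Y_2]$. Therefore

$$[g(s)Y_1,Y_2]+[Y_1,g(s)Y_2]=[\xi_1+Y_1,g(s)Y_2]=g(s)[Y_1,Y_2].$$

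The elements $[s^mY_1,s^nY_2]$ are linearly independent, so $g(p)+g(q)=g(p+q)$ in commuting variables $p,q$. Hence $g$ is linear, and $D(\xi)=c[\xi,t]=c\,\epsilon_2(\xi)$ for some $c\in\mathbb Q$. By Lemma 2.1.2, $D=c\,\epsilon_2$. ♦

### 2.3. Proof of Theorem 1.3.1

We first observe that, whether or not $\psi$ lies in $\mathfrak{grt}$,

$$D(\xi)=[\psi(\xi,t),\xi].\tag{2.3.1}$$

This is stated in [S, Proposition 2.2.1] for $\psi\in\mathfrak{grt}$, but the proof does not use that hypothesis. Indeed, [S, Proposition 3.3.1] is a formal identity, valid for any mould in place of $ma(f)$:

$$Darit(\Delta\mathcal A)=\mathcal G\circ Darit\bigl(\Delta\,ma(f)\bigr)\circ\mathcal G^{-1}.$$

Here $\mathcal G$ is an automorphism of the Lie algebra of moulds with $a$ adjoined, which sends $a$ to $ma(\xi)$ and fixes $ma(t)$ [S, (3.3.6) and Lemma 3.2.2]. The middle derivation sends $a$ to $ma([\psi(a,t),a])$ [S, (3.3.7)]. The left-hand side restricts to $D$ [S, Lemmas 3.1.1–3.1.3]. Evaluating on $ma(\xi)$ gives (2.3.1).

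Both $\xi$ and $t$ have degree one in $a$. So (2.3.1) and Lemma 2.1.2 show that $D=\sum_r D_r$ with $D_r$ of bidegree $(w,r)$. Condition (iv) says that $D_r\in\mathfrak b_3$ for $r\ne w$.

*(i) implies (ii), (iii) and (iv).* By (2.3.1) and Lemma 2.1.2 we have $D=\gamma(\psi)$, which gives (ii). Theorem 1.2.2 gives (iii). It also gives (iv), since $[h,D]=\sum_r(w-r)D_r$.

*(iii) implies (ii).* This follows from Theorem 1.3.3.

*(ii) implies (i).* By (2.3.1), $D$ preserves $\mathfrak p$. So $D=\gamma(\chi)+c\,\epsilon_2$ with $\chi\in\mathfrak{grt}$, by Theorem 1.3.2. Then $\psi(\xi,t)-\chi(\xi,t)+ct$ commutes with $\xi$ in the free Lie algebra $\mathfrak p$, so it is a multiple of $\xi$. Since $\psi$ and $\chi$ have no linear terms, $c=0$ and $\psi=\chi$.

*(iv) implies (ii).* Let $\omega$ be the automorphism $a\mapsto b$, $b\mapsto-a$. It acts on $\mathfrak t_{1,3}$ and fixes the $t_{ij}$. Conjugation by $\omega$ therefore preserves the space $\mathfrak{grt}_{ell}^+$ of elements of $\mathfrak{grt}_{ell}$ of positive total degree. Put $\epsilon_{2k}^\vee=-\omega\epsilon_{2k}\omega^{-1}$, so that $\epsilon_{2k}^\vee(b)=ad(b)^{2k}(a)$. Each $\epsilon^\vee_{2k}$ normalizes $\mathfrak{grt}_{ell}^+$. Define

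$$N=\sum_{k\ge0}c_k\,\epsilon^\vee_{2k},\qquad \sum_{k\ge0}c_kz^{2k}=\frac{z^2}{(e^z-1)(1-e^{-z})}.$$

In terms of Bernoulli numbers $c_k=-(2k-1)B_{2k}/(2k)!$, so no $c_k$ is zero. We have $N(t)=0$ and

$$N(e^b)=\frac{e^{ad\,b}-1}{ad\,b}\bigl(N(b)\bigr)\,e^b=\xi e^b.$$

Applying $N$ to $e^{-b}\xi e^b=\xi+t$ now shows that $N(\xi)$ commutes with $b$. It has degree two in $a$, so $N(\xi)=0$. Thus $N$ kills $\mathfrak p$, and $[N,D]=0$ by (2.3.1) and Lemma 2.1.2.

By (iv), $D-D_w\in\mathfrak{grt}_{ell}^+$. Hence $[N,D_w]\in\mathfrak{grt}_{ell}^+$. Separating bidegrees, we get $[\epsilon_{2k}^\vee,D_w]\in\mathfrak{grt}_{ell}^+$ for every $k$. Theorem 1.3.3, applied to $\omega^{-1}D_w\omega$, shows that $D_w\in\mathfrak{grt}_{ell}$. So $D\in\mathfrak{grt}_{ell}$. ♦

## 3. Proof of Theorem 1.3.3

We use the algebras $\mathcal U_n$ of moulds on $n$ strands, which are constructed in the appendix. An element of $\mathcal U_n$ is a sum of words in letters $t_{ij}(u)$, with rational functions of the labels as coefficients. The operator $P_i=ad(a_i)$ multiplies each word by a linear form. We regard $\mathfrak t_{1,2}$ and $\mathfrak t_{1,3}$ as embedded by Lemma A.2.

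### 3.1. A single equation for $\mathfrak{grt}_{ell}$

Let $D\in{\rm Der}^0$ have bidegree $(w,r)$, so that $r\ge1$. There is a unique Lie element $A\in\mathcal U_2$ with

$$D(a)=[a,A].$$

We call it the mould of $D$. Up to sign it equals $\Delta^{-1}ma(D(a))$. It has depth $r$ and is homogeneous of degree $w-r$.

For any Lie element $A\in\mathcal U_2$, put

$$dA=A^{1,23}+A^{2,3}-A^{12,3}-A^{1,2}\in\mathcal U_3 .$$

Each bracket in $A^{1,23}-A^{1,2}$ contains a letter $t_{13}$. So $dA$ is a Lie element of the algebra $\mathcal F_3$ of words in the letters $t_{13}(u)$ and $t_{23}(u)$. It vanishes when strand 1 or strand 2 is forgotten, so each of its words contains both kinds of letters.

We call $A$ *even* if $A(-u_1,\ldots,-u_r)=A(u_1,\ldots,u_r)$. In that case $A^{I,J}=A^{J,I}$, and

$$dA=\Phi_1-\Phi_3,\qquad\text{where }\ \Phi_i=A^{i,jk}+A^{j,k}.$$

If $A$ is even and is the mould of $D$, then $(Da)_i=[a_i,A^{i,jk}]=[a_i,\Phi_i]$.

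**Proposition 3.1.1.** *The derivation $D$ lies in $\mathfrak{grt}_{ell}$ if and only if its mould $A$ is even and $dA$ has constant coefficients. In that case $dA=-\psi(t_{12},t_{23})$, with $\psi$ as in (1.2.3).*

Proof. Suppose that $D\in\mathfrak{grt}_{ell}$. Forgetting strand 3 in $\sum_i\Psi(a_i)=0$ gives $(Da)(a,b)+(Da)(-a,-b)=0$. So $D=0$ or $w+r$ is even, and $A$ is even. Applying $\Psi$ to $[a_1,a_3]=0$ gives

$$P_1P_3(\Phi_1+\psi_1-\Phi_3)=0 .$$

The element $dA+\psi_1$ lies in $\mathcal F_3$, and $P_1$ and $P_3$ are non-zero linear forms on each of its words. Hence $dA=-\psi_1$.

Conversely, suppose that $A$ is even and $dA$ is constant. By Dynkin's criterion, $dA$ is then an ordinary Lie polynomial in $t_{13},t_{23}$. It has no linear terms, so we can write $dA=-\psi(t_{12},t_{23})$ with $\psi$ a Lie polynomial without linear terms. Permuting the strands gives

$$\Phi_i-\Phi_k=-\psi(t_{ij},t_{jk}),\tag{3.1.1}$$

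which implies the antisymmetry and hexagon equations for $\psi$. The terms of

$$(dA)^{2,3,4}-(dA)^{12,3,4}+(dA)^{1,23,4}-(dA)^{1,2,34}+(dA)^{1,2,3}$$

cancel in pairs. So the pentagon equation holds in $\mathcal U_4$, hence in the genus zero braid Lie algebra by Lemma A.1. Thus $\psi\in\mathfrak{grt}$.

It remains to prove that (1.2.3) defines a derivation. Let $\eta$ be a scalar with $\eta^2=0$, and set

$$u_i'=u_i+\eta\bigl((Du)_i+[u_i,\psi_i]\bigr)\quad(u=a,b),\qquad t'_{jk}=t_{jk}+\eta[t_{jk},\psi_i].$$

We must show that the primed elements satisfy the relations of $\mathfrak t_{1,3}$.

By (3.1.1), $\Phi_i+\psi_i=\Phi_3$ for all $i$. So $a_i'=a_i+\eta[a_i,\Phi_3]$, and the $a_i'$ commute and have sum zero.

The triple $(a_i',b_i',t_{jk}')$ is the image of $(a_i+\eta(Da)_i,\ b_i+\eta(Db)_i,\ t_{jk})$ under the automorphism $1-\eta\,ad(\psi_i)$. Hence $t'_{jk}$ commutes with $a_i'$ and $b_i'$. Using $D(t)=0$ and (1.2.2), we also get

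$$[a_i',b_i']=t_i+\eta[t_i,\psi_i]=t'_{ij}+t'_{ik}.$$

In each of the three remaining relations, the error has the form $\eta e$ with $e$ of positive degree in the $b$'s.

* Let $\eta e=[a_j',b_i']+t_{ij}'$. Then $e\in F_i$, and $[a_i',\eta e]=[a_j',t_{ij}'+t_{ik}']+[a_i',t_{ij}']=0$. So $e=0$ by (1.2.1).
* Let $\eta e=b_1'+b_2'+b_3'$. By the relation just proved, $e$ commutes with every $a_j$. Its image in $\mathfrak t_{1,2}$ commutes with $a$ and is therefore zero. So $e\in F_3$, and $e=0$ by (1.2.1).
* Let $\eta e=[b_i',b_j']=-[b_i',b_k']$. Then $e\in F_k$, and $[a_k',\eta e]=-[t_{ik}',b_j']-[b_i',t_{jk}']=0$. So $e=0$. ♦

### 3.2. Bracketing with $\epsilon_{2k}$

Fix $k\ge1$, and write $\epsilon=\epsilon_{2k}$ and $\varphi(u)=u^{2k-2}$. The mould of $\epsilon$ is $E=\varphi(u_1)t_{12}(u_1)$. Let $\tilde\epsilon$ be the derivation of $\mathfrak t_{1,3}$ attached to $\epsilon\in\mathfrak r_{ell}$. It kills the $t_i$, hence the $t_{ij}$.

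We define an operator $\partial$ in two cases at once. In the one-colour case it acts on $\mathcal U_2$, with letters $t_{12}(u)$, and $a$ stands for $a_1$. In the two-colour case it acts on $\mathcal F_3$, with letters $t_{31}(u)$ and $t_{32}(u)$, and $a$ stands for $a_3$. In both cases let $\tau(u)$ be the sum of the letters with label $u$.

Let $\theta$ be the derivation that kills $a$ and replaces each letter $x(\ell)$ in turn by $\varphi(v)[\tau(v),x(\ell-v)]$, where $v$ is a new variable. Set

$$\partial=\theta-ad\bigl(\varphi(u_1)\tau(u_1)\bigr).$$

This derivation sends $a$ to $[a,\varphi(u_1)\tau(u_1)]$ and kills each letter with constant coefficient. In the one-colour case it thus agrees with $\epsilon$ on $a$ and $t$, and then on $b$, because $ad(a)$ is injective on moulds of positive depth. In the two-colour case it agrees with $\tilde\epsilon$ on $a_3$, $t_{31}$ and $t_{32}$.

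If $\Pi$ has depth $r$, write $\Pi_c$ for the coefficient of the word with sequence of colours $c$. For $c=(c_0,\ldots,c_r)$, the definition gives

$$(\partial\Pi)_c(u_0,\ldots,u_r)=\sum_{p=0}^r\varphi(u_p)\,\delta_p\Pi_{c\setminus p}.\tag{3.2.1}$$

Here $c\setminus p$ is $c$ with $c_p$ deleted, and

$$\delta_pG=G(\ldots,u_{p-1},u_p+u_{p+1},\ldots)-G(\ldots,u_{p-1}+u_p,u_{p+1},\ldots).$$

For $p=r$ the first term is read as $G(u_0,\ldots,u_{r-1})$. For $p=0$ the second is read as $G(u_1,\ldots,u_r)$.

**Lemma 3.2.1.** *If $G$ is a rational function of $r$ variables and $\delta_pG=0$ for all $p$, then $G$ is constant.*

Proof. Differentiate with respect to $u_p$ at $u_p=0$. For $p=0$, we find that the first partial derivative of $G$ vanishes. For $0<p<r$, we find that the $p$-th and $(p+1)$-st partial derivatives are equal. ♦

**Lemma 3.2.2.** *Let $A$ be the mould of $D$.*

*(i) The mould of $[\epsilon,D]$ is $A'=\partial A+\varphi(P_1)[t,A]$.*

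*(ii) If $A$ is even, there are $S_1,S_2,S_3\in\mathcal U_3$, independent of $k$, such that*

$$dA'=\partial(dA)+\varphi(P_1)S_1+\varphi(P_2)S_2+\varphi(P_3)S_3.\tag{3.2.2}$$

Proof. (i) By the Jacobi identity,

$$[\epsilon,D](a)=\partial[a,A]-D[a,E]=\bigl[a,\ \partial A-D(E)+[E,A]\bigr].$$

The derivation $D+ad(A)$ kills $a$ and sends $t$ to $[A,t]$. Since $E=\varphi(ad\,a)(t)$, it follows that $D(E)+[A,E]=\varphi(P_1)[A,t]$. This gives (i).

(ii) We prove (3.2.2) for every even Lie element $A$ of depth $r$, with $A'$ defined by the formula in (i) and

$$S_1=[t_1,\Phi_1],\qquad S_2=[t_{23},A^{2,3}]-[t_{12},A^{1,2}],\qquad S_3=-[t_3,\Phi_3].$$

Suppose first that $A$ has polynomial coefficients. Then it is a Lie polynomial in $a$ and $t$, and we can compute in $\mathfrak t_{1,3}$. Let $\{i,j,l\}=\{1,2,3\}$. We have $(\partial A)^{i,jl}=\tilde\epsilon(A^{i,jl})$. The derivation $\tilde\epsilon+ad(E^{i,jl})$ kills $t_{jl}$ and sends $a_j$ to $[a_j,E^{j,l}]$, so

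$$(\partial A)^{j,l}=\tilde\epsilon(A^{j,l})+[E^{i,jl},A^{j,l}]=\tilde\epsilon(A^{j,l})+\varphi(P_i)[t_i,A^{j,l}].$$

Writing $\Phi_i'$ for the element $\Phi_i$ attached to $A'$, we obtain

$$\Phi_i'=\tilde\epsilon(\Phi_i)+\varphi(P_i)[t_i,\Phi_i]+\varphi(P_j)[t_{jl},A^{j,l}].$$

Subtract the case $i=3$ from the case $i=1$, with $j=2$ in both. Since $\tilde\epsilon(dA)=\partial(dA)$, this gives (3.2.2).

In general, write $A=\pi(A_0)$, where $\pi\in\mathbb Q[GL_r(\mathbb Z)]$ is the Dynkin projector followed by taking the even part. Each coefficient of the difference of the two sides of (3.2.2) has the form

$$\sum_m q_m\cdot(A_0\circ L_m).$$

Here the $L_m:\mathbb Q^{r+1}\to\mathbb Q^r$ are distinct surjective linear maps and the $q_m$ are polynomials, all independent of $A_0$. This sum vanishes for every polynomial $A_0$. At a general point $u$ the points $L_m(u)$ are distinct, so all the $q_m$ are zero. Hence the sum vanishes for every rational $A_0$. ♦

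### 3.3. Proof of Theorem 1.3.3

We use the following observation. Let $\ell_1,\ldots,\ell_m$ be non-zero linear forms over $\mathbb Q$ with distinct squares, and let $R_1,\ldots,R_m$ be rational functions. If $\sum_j\ell_j^{2k-2}R_j=0$ for $m$ distinct integers $k$, then every $R_j$ is zero. Indeed, at a general real point the $\ell_j^2$ are distinct and positive, so the generalized Vandermonde determinant of the system does not vanish.

Let $A$ be the mould of $D$, and let $k$ be one of the $r+5$ given integers. The mould $A'$ of $[\epsilon_{2k},D]$ is homogeneous of degree $w-r+2k-2$. By Proposition 3.1.1, it is even and $dA'$ is constant.

Suppose that $w-r$ is odd. Then $A'=0$. By Lemma 3.2.2 (i) and (3.2.1),

$$\sum_{p=0}^r u_p^{2k-2}\,\delta_pA+(u_0+\cdots+u_r)^{2k-2}[t,A]=0.$$

The observation gives $\delta_pA=0$ for all $p$. So $A$ is constant by Lemma 3.2.1. It has odd degree, so $D=0$.

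Suppose that $w-r$ is even, so that $A$ is even. The degree of $A'$ is zero for at most one value of $k$. For the others, which number at least $r+4$, we have $dA'=0$. Put $\Pi=dA$. We show that every coefficient $\Pi_{c'}$ is constant.

We may assume that $c'$ contains both colours, since otherwise $\Pi_{c'}=0$. Fix $p\in\{0,\ldots,r\}$, and let $c$ be obtained from $c'$ by inserting the colour 1 in position $p$. By (3.2.1) and (3.2.2),

$$\sum_{q=0}^r u_q^{2k-2}\,\delta_q\Pi_{c\setminus q}+\sum_{i=1}^3P_i^{2k-2}(S_i)_c=0\tag{3.3.1}$$

for $r+4$ values of $k$. On the word $c$ we have

$$P_1=-\sum_{c_q=1}u_q,\qquad P_2=-\sum_{c_q=2}u_q,\qquad P_3=\sum_q u_q .$$

All $r+4$ linear forms in (3.3.1) are non-zero. The colour 1 occurs at least twice in $c$, so none of the other forms equals $\pm u_p$. Grouping the forms with equal squares and applying the observation, we get $\delta_p\Pi_{c'}=0$.

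This holds for every $p$, so $\Pi_{c'}$ is constant by Lemma 3.2.1. By Proposition 3.1.1, $D\in\mathfrak{grt}_{ell}$. ♦

## Appendix: Moulds on several strands

Fix $n\ge2$. A *labelled word* of length $r$ is an expression

$$t_{i_1j_1}(\ell_1)\cdots t_{i_rj_r}(\ell_r),$$

where $1\le i_p\ne j_p\le n$ and $(\ell_1,\ldots,\ell_r)$ is a basis of $\mathbb Zu_1+\cdots+\mathbb Zu_r$. We identify $t_{ji}(\ell)$ with $t_{ij}(-\ell)$. Let $W_r$ be the $\mathbb Q$-span of these words, modulo the following relations on adjacent letters, for distinct $i,j,k,l$:

$$[t_{ij}(\ell),t_{kl}(\ell')]=0,\qquad [t_{ij}(\ell),t_{ik}(\ell')]+[t_{ij}(\ell+\ell'),t_{jk}(\ell')]=0.\tag{A.1}$$

The group $GL_r(\mathbb Z)$ acts by substitution on $W_r$ and on $\mathbb Q(u_1,\ldots,u_r)$. We take coinvariants and set

$$\mathcal U_n=\bigoplus_{r\ge1}\bigl(\mathbb Q(u_1,\ldots,u_r)\otimes W_r\bigr)_{GL_r(\mathbb Z)}.$$

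In other words, a linear change of variables made simultaneously in a word and in its coefficient does not change the element. Concatenation, with disjoint sets of variables in the two factors, makes $\mathcal U_n$ an associative algebra. For $n=2$ it is the algebra of moulds without constant term. We write $t_{ij}$ for $1\cdot t_{ij}(u_1)$. A *Lie element* is a sum of iterated brackets of letters, with rational functions as coefficients.

Write the letters with $i_p<j_p$, and call a word *normal* if $j_1\ge j_2\ge\cdots\ge j_r$.

**Lemma A.1.** *Every element of $\mathcal U_n$ is uniquely a sum of normal words with labels $u_1,\ldots,u_r$ and rational functions as coefficients.*

Proof. For distinct $i,j,m$, the relations (A.1) give

$$[t_{ij}(\ell),t_{im}(\ell')]=[t_{im}(\ell+\ell'),t_{jm}(-\ell)].\tag{A.2}$$

We can therefore move letters with a larger index to the left, at the cost of terms in which $\sum j_p$ is larger. So the normal labelled words span $W_r$. We show that they are linearly independent. Then $W_r$ is a free $\mathbb Q[GL_r(\mathbb Z)]$-module on the normal words with labels $u_1,\ldots,u_r$, and the lemma follows.

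Consider the same coinvariants with polynomial coefficients. They map to the enveloping algebra of $\mathfrak t_{1,n}$ by

$$u_1^{k_1}\cdots u_r^{k_r}\;t_{i_1j_1}(u_1)\cdots t_{i_rj_r}(u_r)\longmapsto ad(a_{i_1})^{k_1}(t_{i_1j_1})\cdots ad(a_{i_r})^{k_r}(t_{i_rj_r}).$$

This is well defined, since the relations (A.1) with polynomial coefficients are obtained by applying polynomials in the $ad(a_i)$ to $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$. The images of the normal words with monomial coefficients are linearly independent, by the Poincaré–Birkhoff–Witt theorem and the description of the successive kernels in §1.2.

A relation among normal labelled words has coefficients in $\mathbb Q[GL_r(\mathbb Z)]$. By the previous paragraph, these coefficients annihilate every polynomial. Distinct substitutions are linearly independent, so the relation is trivial. ♦

In particular, the genus zero braid Lie algebra on $n$ strands embeds in $\mathcal U_n$, because its enveloping algebra is spanned by normal words.

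Let $\mathcal F_k$ be the span of the words all of whose letters involve strand $k$. By Lemma A.1 and symmetry, there are no relations among these words. By (A.2), $\mathcal F_k$ is stable under brackets with Lie elements of $\mathcal U_n$.

Let $P_i$ multiply a labelled word by the sum of the labels of those letters that involve strand $i$, each written in the form $t_{ij}(\ell)$. These sums are preserved by (A.1). So the $P_i$ are commuting derivations of $\mathcal U_n$ with sum zero, and $P_k$ is injective on $\mathcal F_k$. Let $\mathcal U_n^a$ be the Lie algebra obtained by adjoining commuting elements $a_i$ with $\sum a_i=0$ and $ad(a_i)=P_i$.

**Lemma A.2.** *For $n=2,3$, the assignments*

$$a_i\mapsto a_i,\qquad t_{ij}\mapsto t_{ij},\qquad b_i\mapsto\sum_{j\ne i}u_1^{-1}t_{ij}(u_1)$$

*define an injective morphism from the uncompleted Lie algebra $\mathfrak t_{1,n}$ to $\mathcal U_n^a$.*

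Proof. Only the relations $[b_k,t_{ij}]=0$ and $[b_i,b_j]=0$ for $n=3$ are not immediate. The image of $[b_k,t_{ij}]$ lies in $\mathcal F_k$, and $P_k$ sends it to $[t_{ik}+t_{jk},t_{ij}]=0$. So it vanishes. The image of $[b_i,b_j]=-[b_i,b_k]$ also lies in $\mathcal F_k$, and $P_k$ sends it to $-[t_{ik},b_j]-[b_i,t_{jk}]=0$. So it vanishes too.

For $n=2$, distinct monomials in the $ad(a)^m(b)$ go to distinct Laurent monomials, which proves injectivity. For $n=3$, the morphism is compatible with forgetting strand 3, so it suffices to prove injectivity on $F_3$. By Lazard elimination, $F_3$ is the sum of $\mathbb Qa_3$ and the free Lie algebra on the $ad(a_3)^m(b_3)$ and $ad(a_3)^m(t_{31})$. These generators go to $u^{m-1}\bigl(t_{31}(u)+t_{32}(u)\bigr)$ and $u^mt_{31}(u)$. The monomials in these images are linearly independent by Lemma A.1. ♦

Finally, let $I,J$ be disjoint sets of strands. For $A\in\mathcal U_2$, define $A^{I,J}$ by replacing each letter $t_{12}(\ell)$ by $\sum_{i\in I,\,j\in J}t_{ij}(\ell)$. For $\Pi\in\mathcal U_3$, define $\Pi^{I,J,K}$ in the same way. These substitutions respect (A.1), since letters on disjoint pairs of strands commute, so they are algebra morphisms. Under Lemma A.2 we have $p_i=p^{i,jk}$ for every Lie polynomial $p$ in $a,b$ with no linear term in $a$.
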